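# A universal two-loop relation between the triple Higgs boson coupling and the mass spectrum in scale invariant models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In classically scale invariant models for electroweak symmetry breaking, the triple Higgs boson coupling is 5/3 of its Standard Model value at one loop, and the lightest additional scalar lies below about 540 GeV. At two loops both predictions are known to become model dependent. We show that a universal relation survives. First, we prove that the two-loop vacuum energy is given by the supertrace of the fourth powers of the pole masses, plus a term proportional to the areas of triangles formed by those masses. This relates the $hhh$ and $hWW$ couplings to the spectrum for any number of colorless scalar multiplets. In inert models the relation contains no other parameter. Second, we obtain the two-loop mass sum rule in closed form. For all inert models it lowers the mass bound to 523 GeV, or 376 GeV if a doublet is present. Finally, we derive a sharp two-loop lower bound on the $hhh$ coupling that depends only on the number of scalars.

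---

The Higgs boson $h(125)$ found at the LHC [1] behaves so far as the Standard Model (SM) predicts. The shape of its potential is still largely unmeasured, and so the origin of electroweak symmetry breaking (EWSB) remains open.

Classical scale invariance (CSI) [2] offers one answer. The Lagrangian has no mass parameter, and EWSB is induced by the Coleman–Weinberg mechanism [3] along a flat direction of the scalar potential. The Higgs boson is then the scalon of Gildener and Weinberg [4]. Building on studies of particular models [5–7], Hashino, Kanemura and Orikasa [8] pointed out that these models share their one-loop predictions. The masses of the additional scalars satisfy $\sum_i m_i^4=C^4$, with $C\simeq543$ GeV (540 GeV for the inputs used below). The $hhh$ coupling is $\Gamma_{hhh}=5m_h^2/v$.

Higher orders have been examined model by model. Hill [6] expressed the self-couplings through beta functions, and Endo and Sumino [7] resummed logarithms in an $O(N)$ model. Braathen, Kanemura and Shimoda [9] computed the leading two-loop corrections to $\Gamma_{hhh}$ and to the mass relation in $O(N)$ and two-doublet models. They also gave generic coefficients of the potential in the absence of mixing, and concluded that universality is lost. Eichten and Lane [10] studied the two-doublet model with mixing. Slavich [11] recently corrected the treatment of that mixing and showed that its effect on $m_h$ can be large. He also noted that, without a two-loop calculation, it is ambiguous which masses enter the sum rule.

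In this Letter, we treat all scalar sectors together at two loops. We add to the SM any number of colorless scalar multiplets, with any isospin and hypercharge. The quartic potential $V_0$ is non-negative. At the Gildener–Weinberg scale it has a flat direction in a doublet $H$, which may be a combination of several doublets. The remaining $N$ real scalars $X_i$ are massive, with pole masses $M_1\le\dots\le M_N$.

We count $m_h^2$ as a one-loop quantity. As in Ref. [9], $\Gamma_{hhh}$ is the zero-momentum coupling of the canonically normalized field, and light-fermion Yukawa couplings are neglected. The electroweak gauge couplings are kept only in the one-loop potential, although the central identity, Eq. (9), does not need this approximation. We use $v^2=1/(\sqrt2G_F)$ and $\kappa_\lambda=\Gamma_{hhh}/(3m_h^2/v)$, and we write $\kappa_W$ for the $hWW$ coupling relative to the SM.

Our first result is that every such model satisfies

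$$
\kappa_\lambda+\kappa_W=4-\frac{7m_t^2}{32\pi^2v^2}-\frac{{\rm Str}\,M^4-\Delta}{6\pi^2v^2m_h^2},\tag{1}
$$

where ${\rm Str}\,M^4=\sum_iM_i^4+6m_W^4+3m_Z^4-12m_t^4$ is formed from pole masses, and

$$
\Delta=\frac1{12\pi}\sum_{ijk}\lambda_{ijk}^2\,\mathcal A_{ijk}+\frac3\pi\sum_i\Big[(y_i^2+\tilde y_i^2)M_i^2-4y_i^2m_t^2\Big]\mathcal A_{tti}.\tag{2}
$$

Here $\lambda_{ijk}=\partial_i\partial_j\partial_kV_0$, and $y_i$ and $\tilde y_i$ are the scalar and pseudoscalar top couplings of a neutral $X_i$. The symbol $\mathcal A_{abc}$ is the area of the triangle whose sides are the masses of $a$, $b$ and $c$. It is zero if no such triangle exists.

We call a model *inert* if the $X_i$ have no cubic vertex among themselves and no coupling to the top quark. This includes every model in which all the $X_i$ are odd under an unbroken $Z_2$. It also includes every model in which they all have integer isospin, because $HX^3$ is then not gauge invariant. Inert models have $\Delta=0$, and Eq. (1) becomes

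$$
\kappa_\lambda+\kappa_W\simeq4.17-\sum_i\Big(\frac{M_i}{487\ {\rm GeV}}\Big)^4 .\tag{3}
$$

Second, every inert model obeys

$$
M_1\le\Big(\frac1N\sum_iM_i^4\Big)^{1/4}\le M_*(N)\le523\ {\rm GeV}.\tag{4}
$$

Finally, suppose only that the $X_i$ do not couple to the top quark and that $N\le60$. Then

$$
\kappa_\lambda+\frac43\mu\ \ge\ \kappa_*(N),\qquad \mu\equiv\sum_i\theta_i^2\frac{M_i^2}{m_h^2},\tag{5}
$$

where $\theta_i$ are the loop-induced mixing angles of $h(125)$, which vanish in inert models. The functions $M_*$ and $\kappa_*$ are defined in Eq. (23) and listed in Table I. Both bounds are sharp. To our knowledge, none of these statements has appeared before. We now derive them in turn.

**Table I.** The two-loop bounds. The inputs are $m_h=125.2$, $m_t=172.6$, $m_W=80.37$, $m_Z=91.19$ and $v=246.22$ GeV, with $\alpha_s=0.108$.

| $N$ | 1 | 2 | 4 | 8 | 12 | 20 |
|---|---|---|---|---|---|---|
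| One-loop bound $C/N^{1/4}$ (GeV) | 540 | 454 | 382 | 321 | 290 | 255 |
| $M_*(N)$ (GeV) | 523 | 444 | 376 | 318 | 288 | 255 |
| $\kappa_*(N)$ | 1.84 | 1.80 | 1.76 | 1.73 | 1.72 | 1.70 |

Let $\varphi$ be the field along the flat direction. Let $V(\varphi)$ be the effective potential after minimization over the $X_i$, so that mixing is included. Through two loops, $U=V/\varphi^4$ is a quadratic polynomial in $\ln\varphi$. Define

$$
\Theta=\varphi^4\frac{dU}{d\ln\varphi}=\varphi V'-4V,\qquad \Omega=\varphi^4\frac{d^2U}{d(\ln\varphi)^2}.\tag{6}
$$

Let $Z_h$ be the coefficient of the scalon kinetic term at zero momentum, and put $f^2=Z_h\varphi^2$. To this order $m_h^2=V''/Z_h$ and $\Gamma_{hhh}=V'''/Z_h^{3/2}$. At the minimum $V=-\Theta/4$, and therefore

$$
f^2m_h^2=4\Theta+\Omega,\qquad f^3\Gamma_{hhh}=20\Theta+9\Omega .\tag{7}
$$

Ref. [9] eliminates $\Theta$ from these equations, which leaves the model-dependent quantity $\Omega$. We eliminate $\Omega$ instead:

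$$
\Gamma_{hhh}=\frac{9m_h^2}{f}-\frac{16\,\Theta}{f^3}.\tag{8}
$$

This is useful because, in any renormalizable CSI theory with a flat direction, the following identity holds through two loops:

$$
\Theta=\frac{{\rm Str}\,M^4-\Delta}{32\pi^2},\qquad\Delta=-\frac1\pi\sum w_{abc}\,\mathcal A_{abc}.\tag{9}
$$

The supertrace runs over the states that are massive at tree level. The coefficients $w_{abc}$ are defined in Eq. (11) below.

To prove Eq. (9), we work with bare parameters in $d=4-2\epsilon$ Euclidean dimensions and write $\ell=1/(16\pi^2)$. We use Landau gauge for the massive gauge bosons and Feynman gauge for the massless ones. Every propagator is then a sum of terms of the form (polynomial)$/(p^2+x_a)$, where $x_a$ is a tree-level squared mass. The poles with $x_a\ne0$ are physical.

Let $\mathbf J(x)$ be the one-propagator integral, $\mathbf B(x;y,z)$ the two-propagator integral at $p^2=-x$, and $\mathbf I(x,y,z)$ the two-loop vacuum sunset. We remove a factor $\ell$ from each loop. Their standard expansions are [12]

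$$
\begin{aligned}
\mathbf J&=-\frac x\epsilon+J(x)+O(\epsilon),\qquad \mathbf B=\frac1\epsilon+B+O(\epsilon),\\
\mathbf I&=-\frac{x+y+z}{2\epsilon^2}+\frac1\epsilon\sum_{\rm cyc}\Big[J(x)-\frac x2\Big]+O(1),
\end{aligned}\tag{10}
$$

where $J(x)=x[\ln(x/Q^2)-1]$ and $Q$ is the renormalization scale.

The one-loop potential is $V_1(x)=\ell\sum_an_ax_a\mathbf J(x_a)/d$. Here $n_a$ is the number of degrees of freedom, taken negative for fermions. Mass counterterms on massless lines give scaleless integrals and can be dropped.

At two loops there are sunset graphs, figure-eight graphs, and dumbbell graphs in which an $X_i$ joins two tadpoles. A sunset numerator depends on three invariants, so it is a polynomial in the three denominators. Its constant term multiplies $\mathbf I$. In each remaining term at least one denominator cancels. In dimensional regularization, the integral of a polynomial over $p^2+x$ equals $\mathbf J(x)$ times the angular average of that polynomial at $p^2=-x$. The remaining terms therefore either vanish or reduce to products $\mathbf J\mathbf J$, as do the other two topologies. Thus

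$$
V_2=\ell^2\Big[\sum w_{abc}\,\mathbf I(x_a,x_b,x_c)+\sum w_{ab}\,\mathbf J(x_a)\mathbf J(x_b)\Big].\tag{11}
$$

The coefficient $w_{abc}$ is the sunset numerator, including its symmetry factor, with all three lines on shell. It is regular at $d=4$.

Write the pole masses as $M_a^2=x_a+\ell\,\delta_a$. Opening a loop line of the two-loop vacuum graphs in all possible ways produces one half of the one-loop self-energy [13]. Opening a dumbbell supplies the tadpole insertion. On shell, the trace of the self-energy with the propagator numerator is $n_a\delta_a$. Consequently $\frac12\sum_an_a\delta_a\mathbf J(x_a)$ is obtained from $V_2/\ell^2$ as follows: put one line on shell, replace its denominator and integration by $\mathbf J(x_a)$, and sum over the lines.

Massless lines contribute nothing, because $\mathbf J(0)=0$. A term $\mathbf J\mathbf J$ is reproduced twice, and a term $\mathbf I$ becomes $\sum_{\rm cyc}\mathbf J\mathbf B$. Taking real parts, we find

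$$
\frac{\ell^2}2\sum_an_a\delta_a\mathbf J(x_a)-2V_2=\ell^2\sum w_{abc}\Big[\sum_{\rm cyc}\mathbf J(x_a)\,{\rm Re}\,\mathbf B(x_a;x_b,x_c)-2\,\mathbf I\Big].\tag{12}
$$

All the $w_{ab}$ have dropped out.

The bracket can be evaluated with the standard formula [14]

$$
{\rm Re}\,B(x;y,z)=2-\frac12\ln\frac{yz}{Q^4}-\frac{y-z}{2x}\ln\frac yz-\frac{\rho_x}x .\tag{13}
$$

There are two cases.

- If the three masses form a triangle, then $\rho_x=4\mathcal A\,\vartheta_x$, where $\vartheta_x$ is the angle opposite the side $\sqrt x$. (This geometry is familiar from Ref. [15].) The angles sum to $\pi$, so $\sum\rho_x=4\pi\mathcal A$.
- Otherwise the heaviest particle can decay into the other two. Then $\rho_x=\pm\chi_x(x^2+y^2+z^2-2xy-2yz-2zx)^{1/2}$, with the plus sign for the heaviest particle only. Here $\chi_x$ is the relative rapidity, in that decay, of the two particles other than $x$. Rapidities add, so $\sum\rho_x=0$.

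In the cyclic sum of $x\,{\rm Re}\,B$, the coefficient of $\ln x$ is $-\frac12[y+(x-z)+z+(x-y)]=-x$. Hence

$$
\sum_{\rm cyc}x\,{\rm Re}\,B(x;y,z)=\sum_{\rm cyc}[x-J(x)]-4\pi\mathcal A .\tag{14}
$$

Massless cases follow by continuity. By Eqs. (10) and (14), the double poles in the bracket of Eq. (12) cancel, and the bracket equals $4\pi\mathcal A_{abc}/\epsilon+O(1)$.

We now use scale invariance. At fixed bare couplings the tree, one-loop and two-loop terms scale as $\varphi^4$, $\varphi^{4-2\epsilon}$ and $\varphi^{4-4\epsilon}$. The operator $\varphi\,d/d\varphi$ is unchanged by field renormalization. Therefore

$$
\Theta=-2\epsilon V_1(x)-4\epsilon V_2=-2\epsilon V_1(M^2)+2\epsilon\Big[\frac{\ell^2}2\sum_an_a\delta_a\mathbf J(x_a)-2V_2\Big].\tag{15}
$$

The pole masses are finite, so the first term tends to $\frac\ell2{\rm Str}\,M^4$ as $\epsilon\to0$. The second tends to $8\pi\ell^2\sum w_{abc}\mathcal A_{abc}$. This proves Eq. (9).

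For explicit formulas we use the known $\overline{\rm MS}$ two-loop potential [12], with the electroweak gauge couplings set to zero and the dumbbell term added:

$$
\begin{aligned}
\frac{V^{(2)}}{\ell^2}={}&\frac18\lambda_{iijj}J_iJ_j-\frac1{12}\lambda_{abc}^2I_{abc}-\frac{t_i^2}{2x_i}+g_s^2x_t^2(24L^2-64L+72)\\
&+3\big[(y_a^2+\tilde y_a^2)(J_t^2-2J_tJ_a-x_aI_{tta})+4y_a^2x_tI_{tta}\big]\\
&+3|z_a|^2\big[(x_t-x_a)I_{t0a}-J_tJ_a\big].
\end{aligned}\tag{16}
$$

The scalar indices are summed. The indices $a,b,c$ include $h$ and the Nambu–Goldstone bosons, while $i,j,k$ do not. We have written $\lambda_{ijkl}$ for the fourth derivatives of $V_0$, $I$ for the renormalized sunset, and $L=\ln(x_t/Q^2)$. The $z_a$ are the $\bar t_Rb_L$ couplings of the charged scalars, and $t_i=\frac12\lambda_{ikk}J_k-12y_im_tJ_t$ is the tadpole. A triangle with a side of zero length has no area. Reading off $w_{abc}$ from Eq. (16) therefore gives Eq. (2).

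The QCD term provides an independent check of Eq. (9). It gives $\Theta=-6\ell x_t^2+\ell^2g_s^2x_t^2(96L-128)$. The top pole mass is $M_t^2=x_t[1+\ell g_s^2(32/3-8L)]$, so this is exactly $-6\ell M_t^4$, as required.

It remains to relate $f$ to $v$. Since $V_0\ge0$ and $V_0=0$ at $X=0$, there are no $H^4$ or $H^3X$ terms. Every cubic scalar vertex thus contains at least two of the $X_i$, and homogeneity gives $\lambda_{hij}=2x_i\delta_{ij}/v$.

The Ward identity gives $v^2=Z_G\varphi^2$, where $Z_G$ is the kinetic coefficient of a real component $G$ of $G^\pm$. The scalar loops contribute to $Z_h$ and $Z_G$ through the momentum derivative of $B$. The top contribution follows from Eqs. (II.33) and (II.35) of Ref. [9]. Together they give

$$
\begin{aligned}
&\frac{f^2}{v^2}=1-\frac{7\ell m_t^2}{v^2}+\sigma,\qquad \sigma=\frac{\ell}{3v^2}\sum_ix_i-\eta,\\
&\eta=\frac\ell2\sum_{ij}\lambda_{Gij}^2\int_0^1\frac{u(1-u)\,du}{ux_i+(1-u)x_j}\ \ge0 .
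\end{aligned}\tag{17}
$$

The scalar contributions to $Z_h$ and $Z_G$ do not depend on $\varphi$. They change the $hWW$ coupling only through the factor $1/f$, so $\kappa_W=1-\sigma/2$. This is the wave-function effect discussed in Ref. [16].

We insert Eq. (9) into Eq. (8) and expand to first order in $f^2/v^2-1$. In the correction term we may use the leading-order relation ${\rm Str}\,M^4=K$, where $K\equiv8\pi^2v^2m_h^2$. The result is

$$
\kappa_\lambda=3-\frac43\,\frac{{\rm Str}\,M^4-\Delta}{K}+\frac12\Big(\frac{f^2}{v^2}-1\Big),
$$

which is Eq. (1).

Next we turn to the mass spectrum. Equations (7) and (9) give the two-loop sum rule

$$
K\,\frac{f^2}{v^2}={\rm Str}\,M^4-\Delta+8\pi^2\Omega .\tag{18}
$$

To find $\Omega$, note that $J$ and $I$ obey $dJ/d\ln Q=-2x$ and $dI/d\ln Q=2\sum_{\rm cyc}(J-x)$ [12]. Since $U$ depends on $\varphi$ only through $\varphi/Q$, we obtain $\Omega$ from Eq. (16) by the replacements

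$$
J_aJ_b\to8x_ax_b,\qquad I_{abc}\to-4(x_a+x_b+x_c),\qquad L^2\to8,
$$

dropping the terms of lower degree in $L$. This yields

$$
\begin{aligned}
\frac\Omega{\ell^2}={}&\lambda_{iijj}x_ix_j+\lambda_{abc}^2x_a-\frac{s_i^2}{x_i}+192g_s^2x_t^2-\frac{72x_t^3}{v^2}\\
&+12y_i^2(x_i^2-6x_ix_t-6x_t^2)+12\tilde y_i^2(x_i^2-2x_ix_t+2x_t^2)\\
&+12|z_i|^2(x_i^2-2x_ix_t-x_t^2),
\end{aligned}\tag{19}
$$

where $s_i=\lambda_{ikk}x_k-24y_im_t^3$. Within $\Omega$, $\Delta$ and $\sigma$ we may set $x_i=M_i^2$. Equations (17)–(19) then give the sum rule for any scalar sector in terms of pole masses, with no renormalization scale and no two-loop function.

The minimum over the heavy fields lies at $X_i=-\ell t_i/x_i$. The angle between $h(125)$ and the direction of the vacuum is therefore $\theta_i=d(X_i/\varphi)/d\ln\varphi=-\ell s_i/(vx_i)$, and $\ell^2\sum_is_i^2/x_i=v^2m_h^2\mu$.

Two comparisons with the literature are available. The SM terms of Eq. (19) reproduce Eq. (II.31) of Ref. [9]. In the two-doublet model, $\ell s_i/v$ reproduces the off-diagonal mass term in Eq. (17) of Ref. [11].

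From now on we assume that the $X_i$ do not couple to the top quark, so that $\Delta\ge0$. The vertices $\lambda_{hij}$ contribute $8\sum_ix_i^3/v^2$ to $\lambda_{abc}^2x_a$. We collect the other scalar terms as

$$
S=\frac\ell2\Big[\lambda_{iijj}x_ix_j+\sum_{a,b,c\ne h}\lambda_{abc}^2x_a\Big]\ \ge0 .\tag{20}
$$

The second term is clearly non-negative. For the first, average $V_0$ at $H=0$ over a Gaussian distribution with $\langle X_iX_j\rangle=x_i\delta_{ij}$. The average equals $\lambda_{iijj}x_ix_j/8$, and it is non-negative because $V_0$ is. This holds even when individual quartic couplings are negative.

Let $x_0=4\pi^2v^2$ and define

$$
P(x)=x^2+\frac{x^3}{x_0}-\frac{m_h^2x}6,\qquad R(x)=\frac{4x^3}{3x_0}-\frac{5m_h^2x}{36}.
$$

Then Eq. (18), and Eq. (7) with $\Theta$ eliminated, take the form

$$
\begin{aligned}
\sum_iP(x_i)+S+K\eta&=C_2^4+\Delta+K\mu,\\
K\Big(\kappa_\lambda+\frac43\mu-\kappa_0\Big)&=\sum_iR(x_i)+\frac43S+\frac56K\eta .
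\end{aligned}\tag{21}
$$

The constants depend only on SM parameters. With $C^4=K+12m_t^4-6m_W^4-3m_Z^4$ and $\omega_t=24\alpha_sm_t^4/\pi-9m_t^6/x_0$, they are

$$
\begin{aligned}
C_2^4&=C^4-\frac72m_h^2m_t^2-\omega_t\simeq(536.7\ {\rm GeV})^4,\\
\kappa_0&=\frac53+\frac{35\,\ell m_t^2}{6v^2}+\frac{4\omega_t}{3K}\simeq1.696 .
\end{aligned}\tag{22}
$$

The function $P$ is convex for $x\ge0$ and vanishes at the origin, so $NP(x)=C_2^4$ has exactly one positive root. We define $x_*$, $M_*$ and $\kappa_*$ by

$$
NP(x_*)=C_2^4,\qquad M_*(N)=\sqrt{x_*},\qquad\kappa_*(N)=\kappa_0+\frac{NR(x_*)}K .\tag{23}
$$

Let $\bar x=(\sum_ix_i^2/N)^{1/2}$. The power-mean inequalities give $\sum_ix_i^3\ge N\bar x^3$ and $\sum_ix_i\le N\bar x$. Thus every term in

$$
E=\frac1{x_0}\Big(\sum_ix_i^3-N\bar x^3\Big)+\frac{m_h^2}6\Big(N\bar x-\sum_ix_i\Big)+S+K\eta
$$

is non-negative, and Eq. (21) implies

$$
NP(\bar x)+E=C_2^4+\Delta+K\mu,\qquad K\Big(\kappa_\lambda+\frac43\mu-\kappa_0\Big)\ge NR(\bar x)+\frac56E .\tag{24}
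$$

In an inert model $\Delta=\mu=0$, so the first relation gives $\bar x\le x_*$. This proves Eq. (4).

For the bound on the $hhh$ coupling we distinguish two cases.

- Suppose $\bar x\le x_*$. The first relation in Eq. (24) gives $E\ge C_2^4-NP(\bar x)$. The right-hand side of the second is then at least $\frac56C_2^4+N[\bar x^3/(2x_0)-5\bar x^2/6]$. This expression decreases for $0<\bar x<10x_0/9$, a range that contains $x_*$. It is therefore at least its value at $x_*$, which is $NR(x_*)$.
- Suppose $\bar x>x_*$. The function $R$ increases for $x>(190\ {\rm GeV})^2$, and $x_*$ lies in this range for $N\le60$. Hence $NR(\bar x)\ge NR(x_*)$, while $E\ge0$.

This proves Eq. (5). For inert models only the first case occurs, so the restriction on $N$ is not needed.

Both bounds become equalities when $E=\Delta=\mu=0$. This point is reached in the $O(N)$ singlet model as the singlet self-coupling tends to zero. That model, studied in Refs. [7, 9], is thus extremal among all inert models with the same $N$. We have required only a local minimum, and further constraints such as global stability can only tighten the bounds.

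The restriction to inert models in Eq. (4) cannot be removed. Take a second doublet $\Phi$ with no Yukawa coupling and

$$
V_0=\lambda|\Phi|^2\,|H+c\,\Phi|^2 ,
$$

and add a small positive $|\Phi|^4$ term to lift the other flat direction. The four states have a common squared mass $x=\lambda v^2/2$, and $\eta=0$. With $r=(\lambda cv)^2$, we find

$$
\lambda_{iijj}x_ix_j=24rx,\qquad\sum\lambda_{ijk}^2=18r,\qquad\sum_i\frac{s_i^2}{x_i}=36rx,\qquad\mathcal A=\frac{\sqrt3}4x .
$$

The sum rule becomes

$$
4P(x)=C_2^4+(6\sqrt3\,\pi-3)\,\frac{c^2x^3}{x_0}.\tag{25}
$$

For $c=1/2$ the common mass is about 387 GeV. This exceeds $M_*(4)$, and it also exceeds the one-loop bound of 382 GeV. In non-inert models the one-loop bound can therefore fail at two loops, and Eq. (18) should be used in its place.

We add some comments on the phenomenology. The spread in $\Gamma_{hhh}$ found in Ref. [9] comes partly from self-couplings of the additional scalars, which are very hard to measure. Equation (3) shows that, in inert models, the same couplings shift the pole masses by a compensating amount. Once the spectrum is known, $\kappa_\lambda+\kappa_W$ is predicted without them. The test needs accurate masses, since a common 1% error corresponds to about 0.06 in $\kappa_\lambda$.

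Conversely, the Higgs couplings determine $\sum_iM_i^4$ in inert models, including any states that escape direct detection. In other models $\Delta$ is non-negative unless a neutral scalar lighter than $2m_t$ has a scalar coupling to the top quark. Apart from that exception, $\kappa_\lambda+\kappa_W$ is at least the right-hand side of Eq. (3).

A measurement of $\kappa_\lambda$ also counts states. The sum $\kappa_\lambda+4\mu/3$ is at least 1.84 for a single real scalar and at least 1.76 for a single doublet without top couplings. Smaller values require a larger scalar sector. This complements the count of charged states from $h\to\gamma\gamma$ in Ref. [8], which we have not revisited.

These results hold at the stated order, and the omitted terms are of three kinds.

- Three-loop terms are not included. As an indication of their size, using one-loop masses in the two-loop terms changes $\kappa_*(1)$ from 1.84 to 1.87. Loops of $h(125)$ itself [17] belong to this order in our counting, and they grow in importance if some $M_i$ approaches $m_h$.
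- The electroweak gauge terms omitted from Eqs. (2), (17) and (19) have relative order $g^2/(16\pi^2)$. They increase with the isospin of the multiplets.
- A collider analysis must add the momentum dependence of the $hhh$ vertex [18].

If singlets or higher multiplets take part in the flat direction, Eqs. (8) and (9) still hold, but $f$ differs from $v$ already at tree level.

We have shown that the two-loop vacuum energy of a CSI model is determined by its pole masses and on-shell three-point couplings. As a result, the one-loop prediction $\kappa_\lambda=5/3$ is replaced at two loops by a universal relation between Higgs couplings and the mass spectrum. Together with the positivity of the scalar potential, the same identity gives sharp two-loop bounds on the lightest additional scalar in inert models and on the $hhh$ coupling.

---

[1] ATLAS Collaboration, Phys. Lett. B **716**, 1 (2012); CMS Collaboration, Phys. Lett. B **716**, 30 (2012).

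[2] W. A. Bardeen, FERMILAB-CONF-95-391-T (1995).

[3] S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973).

[4] E. Gildener and S. Weinberg, Phys. Rev. D **13**, 3333 (1976).

[5] J. S. Lee and A. Pilaftsis, Phys. Rev. D **86**, 035004 (2012), arXiv:1201.4891.

[6] C. T. Hill, Phys. Rev. D **89**, 073003 (2014), arXiv:1401.4185.

[7] K. Endo and Y. Sumino, JHEP **05**, 030 (2015).

[8] K. Hashino, S. Kanemura and Y. Orikasa, Phys. Lett. B **752**, 217 (2016).

[9] J. Braathen, S. Kanemura and M. Shimoda, JHEP **03**, 297 (2021), arXiv:2011.07580.

[10] E. J. Eichten and K. Lane, arXiv:2209.06632.

[11] P. Slavich, arXiv:2602.17643.

[12] C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B **387**, 373 (1992); S. P. Martin, Phys. Rev. D **65**, 116003 (2002); S. P. Martin and D. G. Robertson, Phys. Rev. D **95**, 016008 (2017).

[13] J. M. Cornwall, R. Jackiw and E. Tomboulis, Phys. Rev. D **10**, 2428 (1974).

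[14] A. Denner, Fortsch. Phys. **41**, 307 (1993).

[15] A. I. Davydychev and R. Delbourgo, J. Math. Phys. **39**, 4299 (1998).

[16] N. Craig, C. Englert and M. McCullough, Phys. Rev. Lett. **111**, 121803 (2013).

[17] J. Braathen, W. Naskar and G. Weiglein, arXiv:2608.25705.

[18] Y. Fujitani and Y. Sumino, arXiv:1710.08096.
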